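\documentclass[oneside,a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Afrak}{\mathfrak{A}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ns}[1]{\left\| #1 \right\|_*}
\DeclareMathOperator{\sgn}{sgn}

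\title[A renewal equation for $\Z^d$-extensions]{A renewal equation and the generalized central limit theorem for $\Z^d$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\`ene and Thomine proved that, under spectral assumptions, the Birkhoff sums of a centered function of the $\Z^d$-coordinate of a $\Z^d$-extension converge, once normalized, to a Mittag-Leffler -- Gaussian mixture. We give a short proof of their theorem in its full generality. Instead of expanding and sorting the moments, we show that the exponential of the Birkhoff sum solves a renewal equation up to a vanishing error. A single linear inequality controls this error, and Karamata's theorem identifies the limit.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(S_n)$ be a recurrent random walk on $\Z$ or $\Z^2$, and suppose that the walker receives a reward $\beta(p)$ at each visit to the site $p$. How large is the total reward $\sum_{k<n}\beta(S_k)$? If $\beta$ is summable with non-zero sum, the total is comparable to the number of returns to the origin, and under regular variation its limit law is a Mittag-Leffler distribution~\cite{DK}. If the sum of $\beta$ is zero, the total has the order of the square root of the number of returns, and the limit is a Gaussian variable whose variance has a Mittag-Leffler distribution. This was found by Dobrushin~\cite{Do} for the simple random walk, and extended to Markov processes by Kesten~\cite{Ke} and Kasahara~\cite{Ka}, among others.

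\smallskip

The same question can be asked when the steps of the walk are produced by a dynamical system, as in the periodic Lorentz gas. Thomine~\cite{Th} obtained such limit theorems by inducing, for systems with a Gibbs-Markov structure. P\`ene and Thomine~\cite[Theorem~1.4]{PT} then proved one which rests on the spectral properties of the transfer operator, and which covers all the recurrent stable regimes $d\le\alpha\le2$. Their proof is by the method of moments. Each moment is expanded into products of operators, each operator is split in two, and a system of recursive estimates~\cite[Lemma~2.4]{PT} determines which of the resulting patterns contribute to the limit.

\smallskip

This method has since been simplified twice. In~\cite{PT2}, the same authors treat the case $d=2$ with a rate in the local limit theorem; the errors are then summable, and more general observables are allowed. The work closest to ours is that of P\`ene~\cite[Theorem~2.3]{Pe}, who reorganizes the expansion and needs only a weaker local limit theorem. There, the negligible patterns are discarded quickly if $\alpha<d+1$ and $\beta$ satisfies a stronger decay condition, while the general case requires a separate argument, given in an appendix.

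\smallskip

In this article we prove the theorem of P\`ene and Thomine without expanding any moment of the sum. We consider the exponential of the total reward as a function of the starting site, and show by one linear inequality that it is bounded and almost independent of that site. It follows that it solves a renewal equation, up to a vanishing error, and the Green-Kubo variance can be read off the kernel of this equation. There are no patterns to classify, and the argument is the same for all $d$ and $\alpha$. It also yields the convergence of small exponential moments.

\smallskip

Several ingredients are borrowed. The exact equation we start from is the Feynman-Kac formula in Duhamel's form, and the way we bound its solution is in the spirit of Khas'minskii's lemma~\cite{Kh}. The use of Karamata's theorem comes from Darling and Kac~\cite{DK}; see also~\cite{Ka} for centered functions. The operators $Q_\ell$ and $D_\ell$ below are dual to those which form the dominant terms in~\cite{PT,Pe}. Fourier transforms are used to exploit the centering in~\cite{PT} and, for stable processes, in~\cite{NX}. The local limit estimates follow the method of Nagaev and Guivarc'h~\cite{Na,GH,AD}, and the passage to strong convergence is Eagleson's argument~\cite{Ea,Zw}. We include proofs of these last two steps. No result of~\cite{PT,PT2,Pe} is used.

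\smallskip

Section~\ref{sec:main} contains the setting and the statement. Section~\ref{sec:proof} contains the spectral assumptions, an outline of the argument, the proof, and finally two technical lemmas.

\section{Main result}\label{sec:main}

\subsection{Setting}

Let $(A,\mu,T)$ be a dynamical system preserving a probability measure, and write $\E$ for the integral with respect to $\mu$. Let $d\in\{1,2\}$ and let $F:A\to\Z^d$ be measurable. The \textit{$\Z^d$-extension} with step function $F$ is the map
\[
\widetilde T(x,p):=(T(x),p+F(x))\qquad\text{on }\widetilde A:=A\times\Z^d .
\]
It preserves the product $\tilde\mu$ of $\mu$ and the counting measure. We put $S_n:=\sum_{k=0}^{n-1}F\circ T^k$ and, for $f:\widetilde A\to\R$, $S_n^{\widetilde T}f:=\sum_{k=0}^{n-1}f\circ\widetilde T^k$.

\subsection{Convergence and limit distributions}

\begin{definition}[Strong convergence in distribution]
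A sequence of measurable functions on $\widetilde A$ converges strongly in distribution to a random variable $X$ if it converges in distribution to $X$ under every probability measure $\nu\ll\tilde\mu$.
\end{definition}

\begin{definition}[$ML$ and $MLGM$ distributions]
Let $\gamma\in[0,1)$. The standard Mittag-Leffler distribution $ML(\gamma)$ is the law of a variable $X\ge0$ such that, for $|z|<1$,
\[
\E[e^{zX}]=\Mcal_\gamma(z):=\sum_{r\ge0}\frac{\Gamma(1+\gamma)^r}{\Gamma(1+r\gamma)}z^r .
\]
The standard Mittag-Leffler -- Gaussian mixture $MLGM(\gamma)$ is the law of $\Ycal=\sqrt X\,\mathcal N$, where $\mathcal N$ is a standard Gaussian variable independent of $X$.
\end{definition}

Conditioning on $X$ gives $\E[e^{s\Ycal}]=\Mcal_\gamma(s^2/2)$ for $s^2<2$.

\subsection{Main distributional theorem}

The following statement is~\cite[Theorem~1.4]{PT}, to which we add~\eqref{eq:mgf}. All references to~\cite{PT} follow the numbering of its arXiv version.

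\begin{theorem}\label{thm:main}
Let $(\widetilde A,\tilde\mu,\widetilde T)$ be an ergodic $\Z^d$-extension which satisfies Hypothesis~\ref{hyp} with $\alpha\in[d,2]$. Let $(\afrak_n)$ be a positive sequence, regularly varying of index $1/\alpha$, such that $S_n/\afrak_n$ converges in distribution to an $\alpha$-stable variable with continuous density $\Phi$. Put $\Afrak_n:=(\sum_{k=1}^n\afrak_k^{-d})^{1/2}$ and $\gamma:=1-d/\alpha$. Let $f(x,p):=\beta(p)$, where $\beta:\Z^d\to\R$ satisfies:
\begin{itemize}
\item $\sum_{p}|p|^{\frac{\alpha-d}{2}+\varepsilon}|\beta(p)|<+\infty$ for some $\varepsilon>0$;
\item $\sum_p\beta(p)=0$.
\end{itemize}
Then the Green-Kubo series
\begin{equation}\label{eq:GK}
\sigma^2:=\int_{\widetilde A}f^2\dd\tilde\mu+2\sum_{k\ge1}\int_{\widetilde A}f\cdot f\circ\widetilde T^k\dd\tilde\mu
\end{equation}
converges absolutely, its sum is non-negative, and
\begin{equation}\label{eq:CLT}
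\frac{S_n^{\widetilde T}f}{\sqrt{\Phi(0)}\,\Afrak_n}\Longrightarrow\sigma\Ycal
\end{equation}
strongly in distribution, where $\Ycal$ has the $MLGM(\gamma)$ distribution. Moreover, there exists $s_0>0$ such that, for all $s\in[-s_0,s_0]$,
\begin{equation}\label{eq:mgf}
\lim_{n\to+\infty}\E\left[\exp\left(s\,\frac{S_n^{\widetilde T}f(\cdot,0)}{\sqrt{\Phi(0)}\,\Afrak_n}\right)\right]=\Mcal_\gamma\left(\frac{s^2\sigma^2}{2}\right).
\end{equation}
\end{theorem}

\section{Theorem~\ref{thm:main}: assumptions and proof}\label{sec:proof}

\subsection{Spectral assumptions}

Let $P$ be the transfer operator of $(A,\mu,T)$. For $u\in\Tbb^d=\R^d/(2\pi\Z)^d$, let $P_uh:=P(e^{i\langle u,F\rangle}h)$. For integrable $h$ and bounded $g$, we then have
\begin{equation}\label{eq:duality}
\E[g\,P_u^\ell h]=\E[h\,K_u^\ell g],\qquad\text{where } K_u^\ell g:=e^{i\langle u,S_\ell\rangle}\,g\circ T^\ell .
\end{equation}

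\begin{hypothesis}[Spectral hypotheses]\label{hyp}
The process $(S_n)$ is recurrent. Up to null sets, $A$ has a measurable partition $(A_j)_{j\in\Z/M\Z}$, with $M\ge1$, such that $T(A_j)=A_{j+1}$. The operators $P_u$ act on a complex Banach space $\Bcal$, with $\one\in\Bcal\hookrightarrow L^1(\mu)$, and the following properties hold.
\begin{enumerate}[(i)]
\item On a neighbourhood $U$ of $0$ we have $P_u=\lambda_u\Pi_u+R_u$, where $u\mapsto\lambda_u\in\C$ and $u\mapsto\Pi_u\in\Lcal(\Bcal)$ are continuous, and
\[
\Pi_uR_u=R_u\Pi_u=0,\quad \Pi_u^{M+1}=\Pi_u,\quad\lambda_0=1,\quad\Pi_0h=M\sum_j\E[\one_{A_j}h]\one_{A_{j+1}} .
\]
\item There exist $C>0$ and $\rho\in(0,1)$ such that, for all $\ell\ge1$,
\[
\sup_{u\in U}\|R_u^\ell\|_{\Lcal(\Bcal)}\le C\rho^\ell,\qquad\sup_{u\notin U}\|P_u^\ell\|_{\Lcal(\Bcal)}\le C\rho^\ell .
\]
The neighbourhood $U$ may be taken as small as we wish, with $C$ and $\rho$ depending on it.
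\item As $u\to0$, we have $1-\lambda_u\sim\Psi(u)L(1/|u|)$, where $L$ is slowly varying at infinity and:
\begin{itemize}
\item if $d=1$, then $\Psi(u)=\vartheta|u|^\alpha(1-i\zeta\sgn u)$ with $\alpha\in[1,2]$, $\vartheta>0$ and $\zeta\in\R$;
\item if $d=2$, then $\alpha=2$ and $\Psi(u)=\frac12\langle\Sigma u,u\rangle$ with $\Sigma$ symmetric positive definite.
\end{itemize}
\end{enumerate}
\end{hypothesis}

This is~\cite[Hypothesis~2.1]{PT}, with the expansion of $\lambda_u$ written in an equivalent form and a few unneeded conditions left out. The freedom to shrink $U$ is the spectral form of the aperiodicity assumed in~\cite[Theorem~1.4]{PT}. It is implicit in the hypothesis there: see~\cite[Remark~1.5]{PT} and the beginning of the proof of~\cite[Lemma~2.6]{PT}.

\subsection{Strategy of the proof}

Let $B_n:=\sqrt{\Phi(0)}\,\Afrak_n$ and $t:=s/B_n$. We study $\phi_{k,p}:=\exp(t\sum_{j=1}^k\beta(p+S_j))$ for $k\le n$. These functions solve an exact linear equation, in which the unknown appears through the sums $\sum_p(e^{t\beta(p)}-1)e^{-i\langle u,p\rangle}\phi_{k,p}$ (Step~1). The equation implies that, in a weak norm, $\phi_{k,p}$ is bounded and depends on $p$ only at order $1/B_n$ (Step~2).

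\smallskip

Since $\beta$ has zero sum, the above sum at $u=0$ is then of order $t^2$. It has two parts of this order. One comes from the quadratic term of the exponential, and gives the first term of~\eqref{eq:GK}. The other comes from the dependence of $\phi_{k,p}$ on $p$, which we compute by using the exact equation once more, and gives the series in~\eqref{eq:GK}. We obtain a closed renewal equation for $\phi_{k,0}$ (Step~3), which we solve by a geometric series (Step~4). The theorem follows (Step~5).

\subsection{Proof of Theorem~\ref{thm:main}}

We rescale the norm of $\Bcal$ so that $\|h\|_{L^1}\le\|h\|_\Bcal$. On bounded measurable functions $g:A\to\C$ we use the seminorm
\[
\ns{g}:=\sup\{|\E[gh]|:\ \|h\|_\Bcal\le1\},
\]
which satisfies $\ns{g}\le\|g\|_\infty$ and $|\E[g]|\le\|\one\|_\Bcal\ns{g}$. The associated operator seminorm is also written $\ns{\cdot}$.

Integrals in $u$ are taken against the Haar probability measure of $\Tbb^d$, pointwise on $A$. By Fubini's theorem, $\ns{\int g_u\dd u}\le\int\chi(u)\dd u$ whenever $g_u(x)$ is bounded and jointly measurable, and $\chi$ is a measurable majorant of $\ns{g_u}$. Put
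\[
\hat\beta(u):=\sum_p\beta(p)e^{-i\langle u,p\rangle},\qquad\delta(u):=\sum_p|\beta(p)|\,|e^{i\langle u,p\rangle}-1| .
\]
Since $\beta$ has zero sum, $|\hat\beta|\le\delta$. For $\ell\ge1$ and $z\in(0,1)$, put
\[
q_\ell:=\Phi(0)\afrak_\ell^{-d},\qquad q(z):=\sum_{\ell\ge1}q_\ell z^\ell,\qquad Q_\ell g:=\int K_u^\ell g\dd u=\one_{\{S_\ell=0\}}\,g\circ T^\ell,
\]
and $Q(z):=\sum_{\ell\ge1}z^\ell Q_\ell$. Note that $B_n^2=\sum_{\ell=1}^nq_\ell$.

\smallskip

We need two lemmas, which are proved in Subsection~\ref{subsec:technical}. The first one collects the standard consequences of Hypothesis~\ref{hyp}. The second one is a form of Karamata's theorem.

\begin{lemma}\label{lem:spectral}
We have $\Phi(0)>0$ and $B_n\to+\infty$. There are measurable functions $\chi_\ell$ on $\Tbb^d$ such that $\ns{K_u^\ell}\le\chi_\ell(u)$ and
\begin{equation}\label{eq:chi}
\int\chi_\ell\dd u=O(q_\ell),\qquad\sum_{\ell\ge1}\int\delta^2\chi_\ell\dd u<+\infty .
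\end{equation}
In addition, for every bounded measurable function $g$,
\begin{equation}\label{eq:abel}
\lim_{z\uparrow1}\ns{q(z)^{-1}Q(z)g-\E[g]\one}=0 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:karamata}
Let $r\ge1$, and let $(x_m)$ and $(y_m)$ be real sequences with $|x_m|\le y_m$. Assume that $q(z)^{-r}\sum_mx_mz^m$ and $q(z)^{-r}\sum_my_mz^m$ have finite limits $x$ and $y$ as $z\uparrow1$. Then
\[
\lim_{n\to+\infty}B_n^{-2r}\sum_{m\le n}x_m=x\,\frac{\Gamma(1+\gamma)^r}{\Gamma(1+r\gamma)} .
\]
\end{lemma}

All our error terms will be expressed through $I_j(n):=\sum_{\ell=1}^n\int\delta^j\chi_\ell\dd u$, for $j=0,1,2$. We have
\begin{equation}\label{eq:I}
I_0(n)=O(B_n^2),\qquad I_1(n)=o(B_n),\qquad I_2(n)=O(1).
\end{equation}
The first and third bounds follow directly from~\eqref{eq:chi}. For the second one, the Cauchy-Schwarz inequality gives $I_1(n)\le I_1(n_0)+I_0(n)^{1/2}(\sum_{\ell>n_0}\int\delta^2\chi_\ell\dd u)^{1/2}$ for every $n_0$, and the last factor is small when $n_0$ is large.

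\medskip
\noindent\textbf{Step 1: An exact equation.}
Let $s\in[-1,1]$, let $n$ be so large that $B_n\ge1$, and put $t:=s/B_n$. Constants written $C$ may change from line to line, and do not depend on $s$, $n$, $k$, $p$ or $u$. Let $v(p):=e^{t\beta(p)}-1$. Since $\beta$ is bounded,
\begin{equation}\label{eq:taylor}
v(p)=t\beta(p)+\tfrac12t^2\beta(p)^2+O(|t|^3|\beta(p)|)=t\beta(p)+O(t^2|\beta(p)|).
\end{equation}
For $0\le k\le n$, define the following bounded functions on $A$:
\[
\phi_{k,p}:=\prod_{j=1}^k\big(1+v(p+S_j)\big),\qquad\phi_k:=\phi_{k,0},\qquad G_k(u):=\sum_pv(p)e^{-i\langle u,p\rangle}\phi_{k,p}.
\]
We use the telescoping identity $\prod_{j=1}^k(1+x_j)=1+\sum_{\ell=1}^kx_\ell\prod_{j=\ell+1}^k(1+x_j)$ and the relation $S_{\ell+j}=S_\ell+S_j\circ T^\ell$. They give
\[
\phi_{k,p}=\one+\sum_{\ell=1}^k\sum_{b\in\Z^d}\one_{\{p+S_\ell=b\}}\,v(b)\,\phi_{k-\ell,b}\circ T^\ell .
\]
As $\one_{\{p+S_\ell=b\}}=\int e^{i\langle u,p+S_\ell-b\rangle}\dd u$, this reads
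\begin{equation}\label{eq:exact}
\phi_{k,p}=\one+\sum_{\ell=1}^k\int e^{i\langle u,p\rangle}K_u^\ell G_{k-\ell}(u)\dd u .
\end{equation}

\medskip
\noindent\textbf{Step 2: An a priori bound.}
Consider the quantity
\[
N:=\max_{0\le k\le n}\Big(\sup_p\ns{\phi_{k,p}}+B_n\sum_p|\beta(p)|\ns{\phi_{k,p}-\phi_k}\Big).
\]
It is finite, because $\|\phi_{k,p}\|_\infty\le e^{n\|\beta\|_\infty}$. We have
\[
G_k(u)-t\hat\beta(u)\phi_k=\sum_pe^{-i\langle u,p\rangle}\Big[t\beta(p)(\phi_{k,p}-\phi_k)+\big(v(p)-t\beta(p)\big)\phi_{k,p}\Big],
\]
so that, by~\eqref{eq:taylor},
\begin{equation}\label{eq:G}
\big\|G_k(u)-t\hat\beta(u)\phi_k\big\|_*\le\frac{C|s|N}{B_n^2},\qquad\text{whence}\qquad\ns{G_k(u)}\le C|s|N\left(\frac{\delta(u)}{B_n}+\frac1{B_n^2}\right).
\end{equation}
Insert the second bound in~\eqref{eq:exact}. In the difference $\phi_{k,p}-\phi_k$, the factor $e^{i\langle u,p\rangle}$ becomes $e^{i\langle u,p\rangle}-1$, and summing its modulus against $|\beta(p)|$ produces $\delta(u)$. Hence
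\begin{align*}
\ns{\phi_{k,p}}&\le1+C|s|N\left(\frac{I_1(n)}{B_n}+\frac{I_0(n)}{B_n^2}\right),\\
B_n\sum_p|\beta(p)|\ns{\phi_{k,p}-\phi_k}&\le C|s|N\left(I_2(n)+\frac{I_1(n)}{B_n}\right).
\end{align*}
By~\eqref{eq:I}, we get $N\le1+C|s|N$. So there is $s_0>0$, independent of $n$, such that
\begin{equation}\label{eq:N}
N\le2\qquad\text{whenever }|s|\le s_0 .
\end{equation}

\medskip
\noindent\textbf{Step 3: The renewal equation.}
Fix $s\in[-s_0,s_0]$. In this step, errors are measured with $\ns{\cdot}$ as $n\to+\infty$, uniformly in $k\le n$ and in $u$. Define $D_0g:=\frac12\sum_p\beta(p)^2\,g$ and, for $\ell\ge1$,
\[
D_\ell g:=\int|\hat\beta(u)|^2K_u^\ell g\dd u=\sum_p\beta(p)\beta(p+S_\ell)\,g\circ T^\ell .
\]
By~\eqref{eq:chi}, $\sum_\ell\ns{D_\ell}<+\infty$. For $\ell\ge1$ we have $\E[D_\ell\one]=\int f\cdot f\circ\widetilde T^\ell\dd\tilde\mu$. Therefore the series~\eqref{eq:GK} converges absolutely, and
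\begin{equation}\label{eq:D}
\sum_{\ell\ge0}\E[D_\ell\one]=\frac{\sigma^2}2 .
\end{equation}

We first compute $G_k(0)$. By~\eqref{eq:taylor} and~\eqref{eq:N},
\[
G_k(0)=t\sum_p\beta(p)\phi_{k,p}+t^2D_0\phi_k+O(B_n^{-3}).
\]
Multiply~\eqref{eq:exact} by $\beta(p)$ and sum over $p$. The constant term disappears, and the first bound in~\eqref{eq:G} gives
\[
\sum_p\beta(p)\phi_{k,p}=\sum_{\ell=1}^k\int\overline{\hat\beta(u)}\,K_u^\ell G_{k-\ell}(u)\dd u=t\sum_{\ell=1}^kD_\ell\phi_{k-\ell}+O\left(\frac{I_1(n)}{B_n^2}\right).
\]
Since $I_1(n)=o(B_n)$, it follows that
\begin{equation}\label{eq:G0}
G_k(0)=t^2\sum_{j=0}^kD_j\phi_{k-j}+o(B_n^{-2}).
\end{equation}

Next, $|v|\le C|t\beta|$ and~\eqref{eq:N} imply that $G_k(u)=G_k(0)+O(\delta(u)/B_n)$. So~\eqref{eq:exact} with $p=0$ gives
\[
\phi_k=\one+\sum_{\ell=1}^kQ_\ell G_{k-\ell}(0)+O\left(\frac{I_1(n)}{B_n}\right).
\]
We substitute~\eqref{eq:G0}, and use $\sum_{\ell\le n}\ns{Q_\ell}\le I_0(n)=O(B_n^2)$. With $W_m:=\sum_{\ell=1}^mQ_\ell D_{m-\ell}$, we obtain the renewal equation
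\begin{equation}\label{eq:renewal}
\phi_k=\one+t^2\sum_{m=1}^kW_m\phi_{k-m}+e_k,\qquad\text{where }\max_{0\le k\le n}\ns{e_k}=o(1).
\end{equation}

\medskip
\noindent\textbf{Step 4: Solving the equation.}
By~\eqref{eq:chi}, we have $\ns{W_m}\le w_m:=C\sum_{\ell=1}^mq_\ell\ns{D_{m-\ell}}$ for a suitable $C$. For $z\in(0,1)$, put
\[
W(z):=\sum_{m\ge1}z^mW_m=Q(z)\sum_{j\ge0}z^jD_j,\qquad w(z):=\sum_{m\ge1}w_mz^m=Cq(z)\sum_{j\ge0}z^j\ns{D_j}.
\]
The operator series converge for the supremum norm, since $(Q_\ell)$ and $(D_j)$ are bounded for this norm. Let $W_m^{(r)}$ and $w_m^{(r)}$ be the coefficients of $z^m$ in $W(z)^r$ and $w(z)^r$, so that $\|W_m^{(r)}\|_*\le w_m^{(r)}$. Iterating~\eqref{eq:renewal} gives the finite sum
\[
\phi_n=\sum_{r=0}^nt^{2r}\sum_{m=0}^nW_m^{(r)}(\one+e_{n-m}).
\]
We have $t^2\sum_{m\le n}w_m\le Cs^2$. Reduce $s_0$ so that $Cs_0^2\le1/2$ and $s_0^2|\sigma^2|\le1$. Then $t^{2r}\sum_{m\le n}w_m^{(r)}\le2^{-r}$, and therefore
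\begin{equation}\label{eq:series}
\E[\phi_n]=\sum_{r\ge0}s^{2r}B_n^{-2r}\sum_{m=0}^n\E\big[W_m^{(r)}\one\big]+o(1),
\end{equation}
where the term of index $r$ is at most $2^{-r}\|\one\|_\Bcal$ in absolute value.

The operators $Q(z)/q(z)$ and $W(z)/q(z)$ are bounded for $\ns{\cdot}$, uniformly in $z$. By~\eqref{eq:abel}, \eqref{eq:D} and dominated convergence in $j$,
\[
\frac{W(z)\one}{q(z)}=\sum_{j\ge0}z^j\,\frac{Q(z)D_j\one}{q(z)}\longrightarrow\frac{\sigma^2}2\one\qquad\text{for }\ns{\cdot},\text{ as }z\uparrow1 .
\]
By the uniform bound, this iterates to $q(z)^{-r}W(z)^r\one\to(\sigma^2/2)^r\one$ for every $r\ge1$. The ratio $w(z)/q(z)$ also has a finite limit. So Lemma~\ref{lem:karamata} applies to $x_m=\E[W_m^{(r)}\one]$, which is real, and $y_m=\|\one\|_\Bcal\,w_m^{(r)}$, with $x=(\sigma^2/2)^r$. By dominated convergence in~\eqref{eq:series},
\begin{equation}\label{eq:limit}
\lim_{n\to+\infty}\E[\phi_n]=\sum_{r\ge0}\left(\frac{s^2\sigma^2}2\right)^r\frac{\Gamma(1+\gamma)^r}{\Gamma(1+r\gamma)}=\Mcal_\gamma\left(\frac{s^2\sigma^2}2\right).
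\end{equation}

\medskip
\noindent\textbf{Step 5: Conclusion.}
We have $\phi_n=\exp(t\sum_{j=1}^n\beta(S_j))$, and the sum in the exponent differs from $S_n^{\widetilde T}f(\cdot,0)$ by at most $2\|\beta\|_\infty$. So~\eqref{eq:limit} proves~\eqref{eq:mgf}.

Changing $s$ into $-s$ changes $\phi_n$ into $1/\phi_n$, and $\E[\phi_n]\,\E[1/\phi_n]\ge1$. Hence $\Mcal_\gamma(s^2\sigma^2/2)^2\ge1$ for all small $s$. Since $\Mcal_\gamma(z)=1+z+O(z^2)$, this forces $\sigma^2\ge0$, and the limit in~\eqref{eq:mgf} is $\E[e^{s\sigma\Ycal}]$. By Curtiss' theorem~\cite{Cu}, the convergence of moment generating functions on a neighbourhood of $0$, to a finite moment generating function, implies convergence in distribution. Thus~\eqref{eq:CLT} holds under $\mu\otimes\delta_0$.

It remains to change the initial measure. Fix $\theta\in\R$ and let $X_n:=\exp(i\theta S_n^{\widetilde T}f/B_n)$. Then
\[
\|X_n\circ\widetilde T-X_n\|_\infty\le2|\theta|\,\|\beta\|_\infty/B_n\longrightarrow0 .
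\]
Composition with $\widetilde T$ is weak-$*$ continuous on $L^\infty(\tilde\mu)$, so every weak-$*$ cluster point of $(X_n)$ is invariant. By ergodicity it is constant, and integrating over $A\times\{0\}$ shows that the constant is $\E[e^{i\theta\sigma\Ycal}]$. By weak-$*$ compactness, $(X_n)$ converges weak-$*$ to this constant. Hence $\int X_n\dd\nu\to\E[e^{i\theta\sigma\Ycal}]$ for every probability measure $\nu\ll\tilde\mu$, and L\'evy's continuity theorem ends the proof. \qed

\subsection{Technical lemmas}\label{subsec:technical}

We use two classical facts on regular variation.
\begin{itemize}
\item \textit{Potter's bound}~\cite[Theorem~1.5.6]{BGT}. If $L$ is slowly varying and $\epsilon>0$, then for all large enough $x$ and $x'$ we have $L(x)/L(x')\le2\max\{(x/x')^\epsilon,(x'/x)^\epsilon\}$.
\item \textit{Karamata's Tauberian theorem}~\cite[Corollary~1.7.3]{BGT}. Let $\Lambda$ be slowly varying, let $c,\tau\ge0$, and let $(y_m)$ be non-negative. Then
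\[
\lim_{n\to+\infty}\frac{\sum_{m\le n}y_m}{n^\tau\Lambda(n)}=\frac c{\Gamma(1+\tau)}\quad\Longleftrightarrow\quad\lim_{z\uparrow1}\frac{(1-z)^\tau\sum_my_mz^m}{\Lambda(1/(1-z))}=c .
\]
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:spectral}]
On $U$ we have $P_u^\ell=\lambda_u^\ell\Pi_u^\ell+R_u^\ell$, and $\Pi_u^\ell$ is $M$-periodic in $\ell\ge1$. After shrinking $U$, the operators $\Pi_u^\ell$ are therefore uniformly bounded on $\Bcal$, and
\[
\eta(u):=\sup_{\ell\ge1}\|\Pi_u^\ell-\Pi_0^\ell\|_{\Bcal\to L^1}\longrightarrow0\qquad\text{as }u\to0 .
\]
Since $T$ preserves $\mu$, each $A_j$ has measure $1/M$. So $\Pi_0^\ell h=M\sum_j\E[\one_{A_j}h]\one_{A_{j+\ell}}$, and
\begin{equation}\label{eq:Pi}
\Pi_0^\ell\one=\one,\qquad\frac1M\sum_{\ell=1}^M\Pi_0^\ell h=\E[h]\one .
\end{equation}

\smallskip
\textit{Normalization.} Choose $\bfrak_\ell\to+\infty$ such that $\ell L(\bfrak_\ell)\sim\bfrak_\ell^\alpha$. By (iii), $\lambda_{y/\bfrak_\ell}^\ell\to e^{-\Psi(y)}$ for every $y\in\R^d$. Hence
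\[
\E[e^{i\langle y,S_\ell\rangle/\bfrak_\ell}]=\E[P_{y/\bfrak_\ell}^\ell\one]\longrightarrow e^{-\Psi(y)} .
\]
The limit law of $S_\ell/\bfrak_\ell$ has a continuous density, whose value at $0$ is $\Phi_0:=(2\pi)^{-d}\int_{\R^d}e^{-\Psi}$. This number is positive. Indeed, this is clear if $d=2$; if $d=1$, it equals $\pi^{-1}\Gamma(1+1/\alpha)\Re[(\vartheta-i\vartheta\zeta)^{-1/\alpha}]$, and $\alpha\ge1$. By convergence of types, $\afrak_\ell/\bfrak_\ell$ tends to some $a\in(0,+\infty)$, and then $\Phi(0)=a^d\Phi_0$. Thus $\Phi(0)>0$ and $q_\ell\sim\Phi_0\bfrak_\ell^{-d}$. Note also that $\rho^\ell=o(q_\ell)$, by regular variation.

\smallskip
\textit{Proof of~\eqref{eq:chi}.} By (iii), if $U$ is a small enough ball and $c>0$ is small enough, then $|\lambda_u|\le e^{-\kappa(u)}$ on $U$, where $\kappa(u):=c|u|^\alpha L(1/|u|)$. By (ii) and~\eqref{eq:duality}, we can take
\[
\chi_\ell(u):=C\big(\one_U(u)e^{-\ell\kappa(u)}+\rho^\ell\big).
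\]
By Potter's bound, if $U$ is small and $\ell$ is large, there is $c'>0$, independent of $\ell$, such that $\ell\kappa(y/\bfrak_\ell)\ge c'|y|^{\alpha-1/2}$ for all $y\in\bfrak_\ell U$ with $|y|\ge1$. Hence, for large $\ell$,
\begin{equation}\label{eq:dom}
e^{-\ell\kappa(y/\bfrak_\ell)}\le Ce^{-c'\sqrt{|y|}}\qquad\text{for all }y\in\bfrak_\ell U .
\end{equation}
The change of variables $u=y/\bfrak_\ell$ now gives $\int\chi_\ell\dd u=O(q_\ell)$. In particular $\mu(S_\ell=0)=\E[Q_\ell\one]=O(q_\ell)$, so recurrence and the Borel-Cantelli lemma imply that $B_n\to+\infty$.

Let $\omega:=\min\{1,\frac{\alpha-d}2+\varepsilon\}$. Since $|e^{ix}-1|\le2|x|^\omega$, the decay assumption on $\beta$ gives $\delta(u)\le C|u|^\omega$. Since $\sum_{\ell\ge1}e^{-\ell\kappa}\le1/\kappa$ and $2\omega-\alpha>-d$,
\begin{equation}\label{eq:energy}
\sum_{\ell\ge1}\int\delta^2\chi_\ell\dd u\le C+C\int_U\frac{\delta(u)^2}{|u|^\alpha L(1/|u|)}\dd u<+\infty .
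\end{equation}

\smallskip
\textit{Proof of~\eqref{eq:abel}.} Fix $g$. Uniformly for $\|h\|_\Bcal\le1$,
\[
\E[hQ_\ell g]=\int\E[gP_u^\ell h]\dd u=\E[g\Pi_0^\ell h]\int_U\lambda_u^\ell\dd u+O\left(\int_U\eta\,e^{-\ell\kappa}\dd u\right)+O(\rho^\ell).
\]
Put $u=y/\bfrak_\ell$. By~\eqref{eq:dom} and dominated convergence, the two integrals over $U$ are respectively $(\Phi_0+o(1))\bfrak_\ell^{-d}$ and $o(\bfrak_\ell^{-d})$. This gives the local limit theorem
\[
\E[hQ_\ell g]=q_\ell\big(\E[g\Pi_0^\ell h]+o(1)\big).
\]
Since $q_{\ell+1}\sim q_\ell$ and $q(z)\to+\infty$ as $z\uparrow1$, each residue class modulo $M$ contributes $(1/M+o(1))q(z)$ to $\sum_\ell q_\ell z^\ell$. By~\eqref{eq:Pi}, we conclude that $\E[hQ(z)g]/q(z)\to\E[g]\E[h]$, uniformly for $\|h\|_\Bcal\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:karamata}]
The sequence $(q_\ell)$ is regularly varying of index $\gamma-1\ge-1$. So its partial sums can be written $B_n^2=n^\gamma\Lambda(n)$, with $\Lambda$ slowly varying~\cite[Propositions~1.5.8 and~1.5.9a]{BGT}. By Karamata's Tauberian theorem,
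\[
q(z)\sim\Gamma(1+\gamma)(1-z)^{-\gamma}\Lambda(1/(1-z))\qquad\text{as }z\uparrow1 .
\]
Apply the same theorem in the other direction, with index $r\gamma$ and slowly varying function $\Lambda^r$, to the non-negative sequences $(x_m+y_m)$ and $(y_m)$. Subtracting the two conclusions gives the lemma.
\end{proof}

\begin{remark}[Weaker assumptions]
The proof uses a little less than what is assumed.

First, the decay of $\beta$ serves only to make $\beta$ summable and the integral in~\eqref{eq:energy} finite. Suppose that $L$ is constant. Then $\int_U|e^{i\langle u,p\rangle}-1|^2|u|^{-\alpha}\dd u$ is $O(|p|^{\alpha-1})$ if $d=1<\alpha$, and $O(\log(2+|p|))$ if $d=\alpha$. By Minkowski's inequality, Theorem~\ref{thm:main} therefore holds with $\varepsilon=0$ in the first case, and under the condition $\sum_p\sqrt{\log(2+|p|)}\,|\beta(p)|<+\infty$ in the second.

Second, the continuity of $u\mapsto\Pi_u$ serves only to make the operators $\Pi_u^\ell$ uniformly bounded on $\Bcal$ and to make $\eta(u)$ tend to $0$. Weak continuity of this kind, from $\Bcal$ to $L^1$, is the situation which motivates~\cite{Pe}.
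\end{remark}

\end{document}
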